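\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}

\title{The finitely generated Hausdorff spectra of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff spectra, pro-$p$ groups, standard filtrations, analytic sets, regular branch groups}
\subjclass[2020]{Primary: 20E18; Secondary: 20E08, 28A78, 03E15}

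\begin{document}

\begin{abstract}
We determine all sets that occur as the finitely generated Hausdorff spectrum of a finitely generated pro-$p$ group: they are the analytic subsets of $[0,1]$ containing $0$ and $1$. Each such set is realized by an explicit $3$-generated soluble group, for the five standard filtrations at once, and already by its $2$-generated subgroups. This gives a complete solution to a problem of Shalev (2000), including its original form for the $p$-power series.

We also prove that the finitely generated Hausdorff spectrum of a finitely generated regular branch profinite group is $[0,1]$ with respect to every filtration. This answers a question of Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Let $G$ be an infinite, countably based profinite group. A \textit{filtration} of $G$ is a descending chain $\mathcal G=\{G_i\}$ of open normal subgroups with trivial intersection. It defines a metric on $G$, and hence a Hausdorff dimension. Building on work of Abercrombie \cite{Abercrombie}, Barnea and Shalev \cite[Theorem 2.4]{BarneaShalev} showed that a closed subgroup $H\le G$ has dimension
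\[
\hdim_G^{\mathcal G}(H)=\liminf_{i\to\infty}\frac{\log|HG_i:G_i|}{\log|G:G_i|}.
\]
The dimension is called \textit{strong} if this lower limit is a limit. The dimensions of the finitely generated closed subgroups form the \textit{finitely generated Hausdorff spectrum} $\hspec_{\mathrm{fg}}^{\mathcal G}(G)$. Those of the subgroups with at most $b$ generators form the \textit{$b$-bounded Hausdorff spectrum} $\hspec_b^{\mathcal G}(G)$.

These sets depend on $\mathcal G$. For pro-$p$ groups one is therefore mainly interested in the five \textit{standard filtrations}: the $p$-power series $\mathcal P$, the iterated $p$-power series $\mathcal I$, the Frattini series $\mathcal F$, the lower $p$-series $\mathcal L$ and the dimension subgroup series $\mathcal D$. In 2000, Shalev asked how complicated the finitely generated spectrum can be.

\begin{Question}[{see \cite[Problem 17]{Shalev}}]
\label{question: Shalev}
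Can the finitely generated Hausdorff spectrum of a finitely generated pro-$p$ group be uncountable? Can it contain an irrational number, or an interval?
\end{Question}

Abért and Virág \cite{AbertVirag} obtained irrational values for groups acting on the $p$-adic tree, with respect to the level stabilizers. For the standard filtrations, the first spectra to be computed were sets of rational numbers. For example, groups of positive rank gradient have finitely generated spectrum $\{0,1\}$ with respect to $\mathcal F$ \cite{GGK}. De las Heras and Thillaisundaram \cite{HT} found groups for which it consists of the squares in $[0,1]$ of the fractions $d/p^l$, and they asked whether it can be uncountable for some or several of the standard filtrations \cite[Problem 1.2]{HT}.

Question \ref{question: Shalev} was recently answered in the affirmative by Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri \cite{FGU}. They proved that the closure of a finitely generated regular branch group has finitely generated spectrum $[0,1]$ with respect to the level stabilizers, and that for the first Grigorchuk group the same holds for $\mathcal L$ and $\mathcal D$. Further weakly branch examples appear in \cite{FM}. These results do not cover the $p$-power series, for which the problem was first posed. They also leave open the underlying question of which sets can occur.

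Our main result answers this question. Recall that a set of real numbers is \textit{analytic} if it is empty or a continuous image of $\N^\N$. Every Borel set is analytic, but not conversely.

\begin{Theorem}
\label{Theorem: main}
Let $p$ be a prime and let $A\subseteq[0,1]$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $A$ is analytic and contains $0$ and $1$;
\item $A=\hspec_{\mathrm{fg}}^{\mathcal G}(G)$ for some infinite finitely generated pro-$p$ group $G$ and some filtration $\mathcal G$ of $G$;
\item there is a $3$-generated pro-$p$ group $G$, an extension of a nilpotent group of class $2$ by $\Z_p$, such that
\[
\hspec_2^{\mathcal G}(G)=\hspec_{\mathrm{fg}}^{\mathcal G}(G)=A\quad\text{for every }\mathcal G\in\{\mathcal P,\mathcal I,\mathcal F,\mathcal L,\mathcal D\}.
\]
\end{enumerate}
\end{Theorem}

Thus the only restrictions on a finitely generated spectrum are those forced by its definition. We record some special cases. The first settles \cite[Problem 1.2]{HT} for all five filtrations and all primes.

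\begin{Corollary}
For every prime $p$, each of the following is the finitely generated Hausdorff spectrum of a soluble $3$-generated pro-$p$ group with respect to all standard filtrations: the interval $[0,1]$; the set $\{0,\alpha,1\}$ for any $\alpha\in[0,1]$; the Cantor set; the irrational numbers in $[0,1]$ together with $0$ and $1$; a set which is not Borel.
\end{Corollary}

The groups in Theorem \ref{Theorem: main} have the same general shape as those studied in \cite{HK,HT,KT}: the base of a pro-$p$ lamplighter group is replaced by a central extension. Our central subgroup is a product of copies of $\F_p[[t]]$ which enter the filtrations at very sparse depths, in the spirit of B.\,H.~Neumann's groups \cite{Neumann}. The new ingredient is a family of explicit bilinear maps which force a finitely generated subgroup to contribute either almost all or almost none of each copy. Which alternative occurs depends on how well a certain slope is approximated by a prescribed sequence. Approximation of slopes was used in \cite[Section 3]{KTZ} to obtain an interval of dimensions in $\Z_p^2$ for a tailor-made filtration. The all-or-nothing behaviour is what allows us to exclude every unwanted value.

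Our second result concerns the groups considered in \cite{FGU}, where the following was left open.

\begin{Question}[{see \cite[Question 5]{FGU}}]
\label{question: FGU}
Does the closure of the first Grigorchuk group have spectrum $[0,1]$ with respect to $\mathcal F$ and $\mathcal P$? Is the same true of all finitely generated regular branch profinite groups?
\end{Question}

The difficulty pointed out in \cite{FGU} is that these series are hard to compute. We show that there is no need to compute them.

\begin{Theorem}
\label{Theorem: branch}
Let $m\ge2$ and let $G\le\Aut T_m$ be a closed, finitely generated regular branch group. There is $b\in\N$ such that, for each $\alpha\in[0,1]$, some $b$-generated closed subgroup of $G$ has strong Hausdorff dimension $\alpha$ with respect to every filtration of $G$. In particular,
\[
\hspec_b^{\mathcal G}(G)=\hspec_{\mathrm{fg}}^{\mathcal G}(G)=[0,1]\quad\text{for every filtration }\mathcal G.
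\]
\end{Theorem}

In both theorems the finitely generated spectrum coincides with a bounded one, so \cite[Question 3]{FGU} remains open. It is a special case of the following.

\begin{Question}
Which increasing sequences of analytic sets are of the form $\big(\hspec_b^{\mathcal G}(G)\big)_{b\ge2}$ for a finitely generated pro-$p$ group $G$ and a standard filtration $\mathcal G$?
\end{Question}

\subsection*{\textit{\textmd{Organization}}} Section \ref{section: preliminaries} collects background material. In Section \ref{section: family} we construct a family of soluble groups and compute the dimensions of their finitely generated subgroups. In Section \ref{section: prescribing} we choose the parameters of the construction and prove Theorem \ref{Theorem: main}. Section \ref{section: branch} is independent of these two sections and contains the proof of Theorem \ref{Theorem: branch}.

\subsection*{\textit{\textmd{Notation}}} We write $\N=\{1,2,\dots\}$. Subgroups are closed, and generation and commutator subgroups are understood topologically. Groups act on the right, and $[g,h]=g^{-1}h^{-1}gh$. Logarithms are to base $p$, except in Section \ref{section: branch}, where they are to base $2$. We put $R:=\F_p[[t]]$ and write $\ord$ for the $t$-adic valuation, with $\ord 0=\infty$. ``Almost all'' means all but finitely many.

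\section{Preliminaries}
\label{section: preliminaries}

\subsection{The standard filtrations}
The terms of the five standard series of a pro-$p$ group $G$ are given below. We attach to each term an integer $\ell$, called its \textit{length}.
\[
\begin{array}{lll}
\mathcal P: & G^{p^i}, & \ell=p^i-1;\\[2pt]
\mathcal I: & I_0=G,\quad I_i=I_{i-1}^p, & \ell=p^i-1;\\[2pt]
\mathcal F: & \Phi_0=G,\quad \Phi_i=\Phi_{i-1}^p[\Phi_{i-1},\Phi_{i-1}], & \ell=(p^i-1)/(p-1);\\[2pt]
\mathcal L: & P_1=G,\quad P_i=P_{i-1}^p[P_{i-1},G], & \ell=i-1;\\[2pt]
\mathcal D: & D_1=G,\quad D_i=D_{\lceil i/p\rceil}^p\prod_{1\le j<i}[D_j,D_{i-j}], & \ell=i-1.
\end{array}
\]
A homomorphism maps each term into the corresponding term of the target, and onto it if the homomorphism is surjective. By induction, $P_i\le D_i$ and $G^{p^i}\le I_i\le D_{p^i}$. Hence every term of length $\ell$ of $\mathcal P$, $\mathcal I$, $\mathcal L$ or $\mathcal D$ lies in $D_{\ell+1}$.

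\begin{lemma}
\label{lemma: lamplighter}
Let $B$ be a profinite $R$-module and let $\langle x\rangle\cong\Z_p$ act on $B$ with $x$ acting as $1+t$. Then every term of length $\ell$ of a standard series of $\langle x\rangle\ltimes B$ contains $x^{p^\ell}$ and $t^\ell B$.
\end{lemma}
\begin{proof}
The claim about $x$ is clear. For $b\in B$ we have $[b,x^{p^j}]=t^{p^j}b$. By induction, this gives $t^{i-1}B\le P_i\le D_i$ and $t^{1+p+\dots+p^{i-1}}B\le\Phi_i$. For $\mathcal P$ and $\mathcal I$, use
\[
x^{-p^i}(xb)^{p^i}=\sum_{0\le j<p^i}(1+t)^jb=t^{p^i-1}b.\qedhere
\]
\end{proof}

\subsection{Analytic sets}
The image of a Polish space under a Borel map to $[0,1]$ is analytic, and countable unions of analytic sets are analytic; see \cite[Section 14]{Kechris}.

\begin{lemma}
\label{lemma: necessity}
Let $G$ be an infinite finitely generated profinite group with a filtration $\mathcal G$. Then $\hspec_{\mathrm{fg}}^{\mathcal G}(G)$ is analytic and contains $0$ and $1$.
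\end{lemma}
\begin{proof}
The map $(g_1,\dots,g_b)\mapsto\hdim_G^{\mathcal G}(\langle g_1,\dots,g_b\rangle)$ is a lower limit of locally constant functions, so it is Borel. Its image $\hspec_b^{\mathcal G}(G)$ is therefore analytic, and so is the union of these images over $b$. The subgroups $1$ and $G$ give the values $0$ and $1$.
\end{proof}

\subsection{Regular branch groups}
\label{subsection: trees}
Let $X=\{1,\dots,m\}$. The vertices of the rooted tree $T_m$ are the finite words over $X$, and $X^n$ is its $n$th level. Two vertices are \textit{comparable} if one is a prefix of the other, and an \textit{antichain} is a set of pairwise non-comparable vertices. For $G\le\Aut T_m$, the pointwise stabilizer of $X^n$ is denoted by $\St_G(n)$.

We write $v^g$ for the image of a vertex $v$ under $g\in\Aut T_m$. The \textit{section} $g|_v$ is defined by $(vu)^g=v^gu^{g|_v}$. The automorphism $g*v$ acts as $g$ on the subtree at $v$ and trivially elsewhere, so that
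\begin{equation}
\label{eq: conjugation}
(g*v)^h=g^{h|_v}*v^h.
\end{equation}
For a subgroup $K$ and an antichain $Y$, we let $K*Y$ be the Cartesian product of the groups $K*y$ with $y\in Y$.

A group $G\le\Aut T_m$ is \textit{regular branch} if it is transitive on every level, contains all sections of its elements, and has a subgroup $K_0$ of finite index such that $K_0*v\le K_0$ for all vertices $v$. If $G$ is closed, then the closure of $K_0$ is open, so it contains $K:=\St_G(c)$ for some $c$. It follows that
\begin{equation}
\label{eq: finite type}
K*X^n=\St_G(c+n)\quad\text{for all }n\ge0.
\end{equation}

\section{A family of soluble pro-$p$ groups}
\label{section: family}

In this section we attach a pro-$p$ group to an arbitrary sequence $\xi=(\xi_k)_{k\ge1}$ of elements of $R$. For $k\ge1$, put
\[
n_k:=p^{3^k}\quad\text{and}\quad L_k:=n_k^2+n_k.
\]
Thus $n_{k+1}=n_k^3\ge2L_k$.

\subsection{The bilinear maps}
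For $f,g\in R$, define $c_l(f,g)\in R$ by the following expansion in $\F_p[[t,\tau]]$:
\[
f\Big(\frac{t-\tau}{1+\tau}\Big)\,g(\tau)=\sum_{l\ge0}c_l(f,g)\,\tau^l.
\]
We then set
\[
\phi_k(f,g):=\sum_{j=0}^{n_k^2-1}t^{2j+\lfloor j/n_k\rfloor}\,c_{n_k+j}(f,g).
\]

\begin{lemma}
\label{lemma: forms}
The map $\phi_k\colon R\times R\to R$ is continuous and $\F_p$-bilinear, and it has the following properties:
\begin{enumerate}[\normalfont(i)]
\item $\phi_k((1+t)f,(1+t)g)=(1+t)\phi_k(f,g)$;
\item $\phi_k(f,g)=0$ if $\ord g\ge L_k$, and $\ord\phi_k(f,g)\ge\ord f-L_k$ for all $f,g$;
\item if $f\ne0$ and $\ord g=n_k+j$ with $0\le j<n_k^2$, then
\[
\ord\phi_k(f,g)=\ord f+2j+\lfloor j/n_k\rfloor.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Continuity and bilinearity are clear. Part (i) follows from the identity $\big(1+\frac{t-\tau}{1+\tau}\big)(1+\tau)=1+t$.

We have $c_l(f,g)=0$ for $l<\ord g$, while for $l=\ord g$ the coefficient $c_l(f,g)$ is a non-zero scalar multiple of $f$. The expanded series lies in the ideal $(t,\tau)^{\ord f+\ord g}$, so
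\[
\ord c_l(f,g)\ge\ord f+\ord g-l.
\]
This gives (ii). In (iii), the summands of index less than $j$ vanish and the summand of index $j$ has the stated order. A summand of index $j'>j$ has order at least $\ord f+j+j'+\lfloor j'/n_k\rfloor$, which is strictly larger.
\end{proof}

\subsection{The groups}
Consider the profinite $R$-modules $V:=R^2$ and $Z:=\prod_{k\ge1}R$. We write $z_k$ for the $k$th coordinate of $z\in Z$, and $Z_{\ge k}$ for the submodule where the first $k-1$ coordinates vanish. Define $R$-linear maps $\lambda_k,\pi_k\colon V\to R$ by
\[
\lambda_k(a,b):=a-t^kb\quad\text{and}\quad\pi_k(a,b):=b-\xi_ka.
\]
The map $(\lambda_k,\pi_k)\colon V\to R^2$ is bijective, since its determinant $1-t^k\xi_k$ is a unit. Let $\beta\colon V\times V\to Z$ be the bilinear map with coordinates
\[
\beta_k(u,v):=\phi_k(\lambda_ku,\pi_kv).
\]

Let $M$ be the space $V\times Z$ with the multiplication
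\[
(u,w)(v,z):=(u+v,\ w+z+\beta(u,v)).
\]
This is a pro-$p$ group of exponent dividing $p^2$, in which $Z$ is central and $M/Z=V$. The commutator of $(u,w)$ and $(v,z)$ is
\[
[u,v]:=\beta(u,v)-\beta(v,u)\in Z.
\]
By Lemma \ref{lemma: forms}(i), multiplying both entries by $1+t$ is an automorphism $x$ of $M$. Since $x^{p^i}$ is multiplication by $1+t^{p^i}$, it generates a continuous action of $\Z_p$. We define
\[
G=G_\xi:=\langle x\rangle\ltimes M,\quad\text{where }\langle x\rangle\cong\Z_p.
\]

The next lemma says that the late coordinates of $Z$ lie deep in $G$.

\begin{lemma}
\label{lemma: deep}
Let $N\trianglelefteq G$ and $\ell\ge1$ be such that $t^\ell Z\le N$ and $t^\ell V\le NZ/Z$. Then $Z_{\ge k}\le N$ whenever $n_k\ge2\ell$. Moreover, $G$ is $3$-generated.
\end{lemma}
\begin{proof}
Let $j\ge k$. Choose $u\in V$ and $v\in t^{n_j}V$ such that
\[
(\lambda_ju,\pi_ju)=(1,0)\quad\text{and}\quad(\lambda_jv,\pi_jv)=(0,t^{n_j}).
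\]
The subgroup $N$ is normal and contains a preimage of $v$, so $[u,v]\in N$. The $j$th coordinate of $[u,v]$ is $\phi_j(1,t^{n_j})$, which is a unit by Lemma \ref{lemma: forms}(iii). For $i<j$, Lemma \ref{lemma: forms}(ii) gives $\beta_i(u,v)=0$ and
\[
\ord\beta_i(v,u)\ge n_j-L_i\ge n_j/2\ge\ell.
\]
Now $N\cap Z$ is a closed $R$-submodule containing $t^\ell Z$. Hence it contains an element of $Z_{\ge j}$ whose $j$th coordinate is a unit. As $j$ varies, these elements generate $Z_{\ge k}$.

Taking $N=[G,G]$ and $\ell=k=1$, we get $Z\le[G,G]$. Since $G/Z=\langle x\rangle\ltimes R^2$ is $3$-generated, so is $G$.
\end{proof}

\subsection{Their standard filtrations}
We only need to know the standard series up to a small error.

\begin{lemma}
\label{lemma: terms}
Let $N$ be a term of length $\ell$ of a standard series of $G$. Then:
\begin{enumerate}[\normalfont(i)]
\item $x^{p^\ell}\in N$, $t^\ell Z\le N$ and $t^\ell V\le NZ/Z$;
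\item $\ord z_k\ge\ell-pL_k$ for all $z\in N\cap Z$ and all $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{lemma: lamplighter} to the subgroup $\langle x\rangle\ltimes Z$ and to the quotient $G/Z$.

For (ii), fix $k$ and put $d:=pL_k$. We work in the quotient $\bar G$ of $G$ obtained by discarding all coordinates of $Z$ except the $k$th. For $e\in\Z$, write $R_e:=t^{\max\{0,e\}}R$.

First suppose that the series is not $\mathcal F$, so that $N\le D_{\ell+1}$. The group $\bar G$ acts linearly on $E:=\F_p\oplus V\oplus R$ by
\begin{align*}
(\epsilon,u,w)\cdot(v,z)&:=(\epsilon,\ u+\epsilon v,\ w+\epsilon z+\beta_k(u,v)),\\
(\epsilon,u,w)\cdot x&:=(\epsilon,\ (1+t)u,\ (1+t)w).
\end{align*}
Put $E_0:=E$, and $E_i:=0\oplus t^{i-1}V\oplus R_{i-d}$ for $i\ge1$. Consider the subgroups
\[
Q_n:=\{g\in\bar G\mid E_i(g-1)\subseteq E_{i+n}\text{ for all }i\ge0\}.
\]
Clearly $x\in Q_1$. As $d\ge L_k+2$, Lemma \ref{lemma: forms}(ii) shows that all elements $(v,z)$ lie in $Q_1$ too. So $Q_1=\bar G$. Furthermore $[Q_n,Q_{n'}]\le Q_{n+n'}$ and $Q_n^p\le Q_{pn}$, whence $D_n(\bar G)\le Q_n$ by induction. If $g=(0,z)\in D_{\ell+1}(\bar G)$, then $(0,0,z)=(1,0,0)(g-1)$ lies in $E_{\ell+1}$. Thus $\ord z\ge\ell+1-d$.

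Now consider $\mathcal F$. Let $\ell_i$ be the length of $\Phi_i$, so that $\ell_{i+1}=\ell_i+p^i=p\ell_i+1$. Put $M_i:=t^{\ell_i}V\times R_{\ell_i-d}$. We have
\[
\beta_k(t^{\ell_i}V,t^{\ell_i}V)\subseteq R_{\ell_{i+1}-d}.
\]
Indeed, if $\ell_i\ge L_k$ then the left side is zero, and otherwise $\ell_{i+1}\le d$ and the right side is $R$. Hence $M_i$ is a subgroup, and reduction of the two entries modulo $t^{\ell_{i+1}}V$ and $R_{\ell_{i+1}-d}$ is a homomorphism from $M_i$ onto an elementary abelian group, with kernel $M_{i+1}$. The element $x^{p^i}$ acts as $1+t^{p^i}$, so it centralizes $M_i/M_{i+1}$. Therefore the Frattini subgroup of $\langle x^{p^i}\rangle M_i$ lies in $\langle x^{p^{i+1}}\rangle M_{i+1}$. By induction $\Phi_i(\bar G)\le\langle x^{p^i}\rangle M_i$, which proves (ii).
\end{proof}

For the rest of the section, $N$ runs through the terms of one standard series, $\ell$ is the length of $N$, and all asymptotic notation refers to $\ell\to\infty$. For large $\ell$, define $\kappa=\kappa(N)$ by
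\[
n_{\kappa+1}<2\ell\le n_{\kappa+2}.
\]
Then $\kappa\to\infty$ and $L_\kappa=o(\ell)$. The length of the term following $N$ is at most $p\ell+p$, so $\kappa$ takes every sufficiently large value. By Lemmata \ref{lemma: deep} and \ref{lemma: terms}(i),
\begin{equation}
\label{eq: kernel}
t^\ell Z+Z_{\ge\kappa+2}\le N.
\end{equation}
Thus $\log|Z:Z\cap N|\le(\kappa+1)\ell$, while $\log|G:NZ|\le3\ell$. On the other hand, Lemma \ref{lemma: terms}(ii) gives $\log|Z:Z\cap N|\ge\kappa(\ell-pL_\kappa)$. So the five series are filtrations of $G$, and in each of them
\begin{equation}
\label{eq: index}
\log|G:N|=(1+o(1))\,\kappa\ell.
\end{equation}

\subsection{Their finitely generated subgroups}
Finitely generated subgroups of $M$ are finite, since $M$ is nilpotent of finite exponent. So they have dimension $0$. For the others we make the following definition.

\begin{definition}
Let $H\le G$ and let $V_H$ be the image of $H\cap M$ in $V$. An index $k\in\N$ is
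\begin{enumerate}[\normalfont(i)]
\item \textit{active} for $H$ if some $v\in V_H$ satisfies $\ord\lambda_kv<n_k$ and $\ord\pi_kv<n_k$;
\item \textit{inert} for $H$ if $\pi_k(V_H)\subseteq t^{L_k}R$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{proposition: dimension}
Let $H\le G$ be finitely generated and not contained in $M$. Suppose that almost every index is active or inert for $H$. Then, for every standard filtration $\mathcal G$,
\[
\hdim_G^{\mathcal G}(H)=\liminf_{\kappa\to\infty}\frac{\#\{k\le\kappa\mid k\text{ is active for }H\}}{\kappa}.
\]
\end{proposition}
\begin{proof}
Write $a(\kappa)$ for the numerator on the right. We have $HM/M=\langle x^q\rangle M/M$ for some power $q$ of $p$. Hence $H=\langle y,m_1,\dots,m_r\rangle$ with $y\in x^qM$ and $m_i\in M$, and $H\cap M$ is generated by the conjugates of the $m_i$ under $\langle y\rangle$. The element $y$ acts on both $V$ and $Z$ as $1+t^q$. In particular, $t^qV_H\subseteq V_H$. Let $C\le Z$ be the commutator subgroup of $H\cap M$. It is generated by the elements $[u,v]$ with $u,v\in V_H$.

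We first prove the upper bound. By Lemma \ref{lemma: terms}(i), taking the commutator with $y$ repeatedly sends $M$ into $NZ$ after $\ell$ steps, and into $N$ after $2\ell$ steps. So the abelian group $(H\cap M)N/CN$ is generated by $2r\ell$ elements, each of order dividing $p^2$. Also $y^{p^\ell}\in NM$, so $y^{p^{\ell+2}}\in N$. Thus $\log|HN:CN|=O(\ell)$. If $k$ is inert, then the $k$th coordinate vanishes on $C$ by Lemma \ref{lemma: forms}(ii). Together with \eqref{eq: kernel}, this yields
\begin{equation}
\label{eq: upper}
\log|HN:N|\le(a(\kappa)+O(1))\,\ell.
\end{equation}

For the lower bound, let $k$ be an active index with $n:=n_k\ge q$. We claim that, for every integer $e\ge3L_k$, there is $z\in C\cap Z_{\ge k}$ with $\ord z_k=e$.

Choose $v\in V_H$ such that $a_1:=\ord\lambda_kv$ and $a_2:=\ord\pi_kv$ are less than $n$. For integers $i\ge n+1$ and $0\le\rho<n$, put
\[
u_1:=t^{ni}v,\qquad u_2:=t^{n(\rho+1)}v,\qquad z:=[u_1,u_2].
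\]
As $q$ divides $n$, both $u_1$ and $u_2$ lie in $V_H$, so $z\in C$. They also lie in $t^nV$, and $n\ge L_j$ for $j<k$. Hence $z\in Z_{\ge k}$ by Lemma \ref{lemma: forms}(ii). Since $u_1\in t^{L_k}V$, the same lemma gives $\beta_k(u_2,u_1)=0$, so that $z_k=\phi_k(\lambda_ku_1,\pi_ku_2)$. Now Lemma \ref{lemma: forms}(iii), with $j=n\rho+a_2$, shows that
\[
\ord z_k=ni+a_1+2(n\rho+a_2)+\rho.
\]
As $\rho$ varies, this number runs through all residue classes modulo $n$. It is less than $3L_k$ for $i=n+1$, and it grows by $n$ when $i$ grows by $1$. The claim follows.

Choose one such element for each pair $(k,e)$, where $k\le\kappa$ is active with $n_k\ge q$, and $3L_\kappa\le e<\ell-pL_\kappa$. Consider a non-trivial $\F_p$-linear combination of these elements, and let $k$ be the least index involved. The $k$th coordinate of the combination has order less than $\ell-pL_\kappa$, so by Lemma \ref{lemma: terms}(ii) the combination is not in $N$. Therefore
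\begin{equation}
\label{eq: lower}
\log|HN:N|\ge(a(\kappa)-O(1))\,(\ell-(p+3)L_\kappa).
\end{equation}

Combining \eqref{eq: index}, \eqref{eq: upper} and \eqref{eq: lower}, we obtain
\[
\frac{\log|HN:N|}{\log|G:N|}=\frac{a(\kappa)}{\kappa}+o(1).
\]
The result follows, as $\kappa$ tends to infinity and takes every sufficiently large value.
\end{proof}

\section{Prescribing the spectrum}
\label{section: prescribing}

Let $A\subseteq[0,1]$ be an analytic set containing $0$ and $1$, and fix a continuous surjection $F\colon\N^\N\to A$. We shall choose $\xi$ so that the points of $\N^\N$ correspond to lines in $V$, and so that only these lines have infinitely many inert indices.

\subsection{The choice of parameters}
Write $s\preceq s'$ if the sequence $s$ is an initial segment of the sequence $s'$. Enumerate the finite sequences of positive integers as $s_1,s_2,\dots$, without repetition, in such a way that $s_i\preceq s_j$ implies $i\le j$. Put
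\[
\alpha_i:=\max\{F(s_i,1,1,\dots),\,1/i\}\in(0,1].
\]
For $\sigma\in\N^\N$, continuity of $F$ shows that $\alpha_i\to F(\sigma)$ as $s_i$ runs through the initial segments of $\sigma$.

Starting from $k_1:=1$, define recursively
\[
h_i:=(i+1)k_i\quad\text{and}\quad k_{i+1}:=\lfloor h_i/\alpha_i\rfloor+1.
\]
The sets $J_i:=\{k\in\N\mid h_i\le k<k_{i+1}\}$ are non-empty, disjoint intervals. The integers $e_i:=L_{k_i}$ are strictly increasing, and
\begin{equation}
\label{eq: scales}
2e_i\le n_k\quad\text{and}\quad L_k\le e_{i+1}\qquad\text{for }k\in J_i.
\end{equation}
For $i\in\N$ and $\sigma\in\N^\N$, put
\[
\eta_i:=\sum_{s_j\preceq s_i}t^{e_j},\qquad
\eta_\sigma:=\sum_{s_j\preceq\sigma}t^{e_j},\qquad
\Lambda_\sigma:=R\cdot(1,\eta_\sigma)\le V,\qquad
J_\sigma:=\bigcup_{s_j\preceq\sigma}J_j.
\]
If $\sigma\ne\sigma'$, then $\Lambda_\sigma\cap\Lambda_{\sigma'}=0$ and $J_\sigma\cap J_{\sigma'}$ is finite. Finally, we set
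\[
\xi_k:=\begin{cases}\eta_i,&\text{if }k\in J_i,\\ t^k,&\text{if $k$ lies in none of the }J_i.\end{cases}
\]

\begin{lemma}
\label{lemma: density}
For every $\sigma\in\N^\N$, the set $\N\setminus J_\sigma$ has lower density $F(\sigma)$.
\end{lemma}
\begin{proof}
Let $\delta(\kappa)$ be the proportion of the integers $1,\dots,\kappa$ which lie outside $J_\sigma$. Then $\delta(\kappa)\le\delta(\kappa-1)$ for $\kappa\in J_\sigma$, and $\delta(\kappa)\ge\delta(\kappa-1)$ otherwise. So the lower limit of $\delta$ can be computed along the right endpoints $k_{i+1}-1=\lfloor h_i/\alpha_i\rfloor$ of the intervals $J_i$ with $s_i\preceq\sigma$. No integer $k$ with $k_i\le k<h_i$ lies in $J_\sigma$, so
\[
\frac{h_i-k_i}{\lfloor h_i/\alpha_i\rfloor}\le\delta(k_{i+1}-1)\le\frac{h_i}{\lfloor h_i/\alpha_i\rfloor}.
\]
Both bounds are $\alpha_i+o(1)$, and so they tend to $F(\sigma)$.
\end{proof}

\begin{lemma}
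\label{lemma: dichotomy}
Let $0\ne v\in V$. Put $J(v):=J_\sigma$ if $v\in\Lambda_\sigma$, and $J(v):=\emptyset$ if $v$ lies in no $\Lambda_\sigma$. Then:
\begin{enumerate}[\normalfont(i)]
\item $\ord\pi_kv\ge L_k$ for all $k\in J(v)$;
\item $\ord\lambda_kv<n_k$ and $\ord\pi_kv<n_k$ for almost all $k\notin J(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s_i\preceq\sigma$, then $\ord(\eta_\sigma-\eta_i)\ge e_{i+1}$. So (i) follows from \eqref{eq: scales}.

For (ii), write $v=(a,b)$. For large $k$, both $a-t^kb$ and $b-t^ka$ have order at most $k+O(1)$, which is less than $n_k$. This deals with $\lambda_k$ for almost all $k$, and with $\pi_k$ for almost all $k$ outside the intervals $J_i$. If $a=0$, then $\pi_kv=b$ for all $k$ and we are done. So suppose that $a\ne0$, and put
\[
\eta:=b/a\in\F_p((t))\quad\text{and}\quad I:=\{i\in\N\mid\ord(\eta-\eta_i)>e_i\}.
\]
If $i\notin I$ is large and $k\in J_i$, then \eqref{eq: scales} gives
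\[
\ord\pi_kv\le\ord a+e_i<2e_i\le n_k.
\]
This proves (ii) when $I$ is finite.

Suppose that $I$ is infinite. If $i<j$ both lie in $I$, then $\ord(\eta_i-\eta_j)>e_i$. Hence $t^{e_i}$ occurs in $\eta_j$, which means that $s_i\preceq s_j$. So the sequences $s_i$ with $i\in I$ are initial segments of a single $\sigma\in\N^\N$. Letting $i\to\infty$ in $I$, we get $\eta=\eta_\sigma$, that is, $v\in\Lambda_\sigma$. Thus $J_i\subseteq J(v)$ for all $i\in I$, and (ii) follows again.
\end{proof}

\subsection{The spectrum of $G_\xi$}

\begin{proof}[Proof of Theorem \ref{Theorem: main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lemma: necessity}. Assume (i), and let $G=G_\xi$ with $\xi$ as above. This group is $3$-generated by Lemma \ref{lemma: deep}, and it is an extension of the class $2$ group $M$ by $\Z_p$.

Fix a standard filtration and let $H\le G$ be finitely generated. If $H\le M$, then $H$ has dimension $0$. Otherwise we apply Proposition \ref{proposition: dimension}, distinguishing three cases.
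\begin{enumerate}[\normalfont(a)]
\item Suppose that $V_H=0$. Then every index is inert, and $H$ has dimension $0$.
\item Suppose that $0\ne V_H\subseteq\Lambda_\sigma$ for some $\sigma$. By Lemma \ref{lemma: dichotomy}, every index in $J_\sigma$ is inert and almost every other index is active. By Lemma \ref{lemma: density}, $H$ has dimension $F(\sigma)$.
\item Suppose that $V_H$ lies in no $\Lambda_\sigma$. Then either $V_H$ contains a non-zero vector $v$ with $J(v)=\emptyset$, or it contains non-zero vectors $v\in\Lambda_\sigma$ and $v'\in\Lambda_{\sigma'}$ with $\sigma\ne\sigma'$. In the latter case $J(v)\cap J(v')$ is finite. In both cases almost every index is active by Lemma \ref{lemma: dichotomy}(ii), so $H$ has dimension $1$.
\end{enumerate}
Hence the finitely generated spectrum is contained in $A$.

Conversely, given $\sigma\in\N^\N$, let $H$ be generated by $x$ and a preimage in $M$ of $(1,\eta_\sigma)$. Then $V_H=\Lambda_\sigma$, so $H$ has dimension $F(\sigma)$ by (b). As $F$ is surjective, the $2$-bounded spectrum contains $A$.
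\end{proof}

\section{Regular branch groups and arbitrary filtrations}
\label{section: branch}

Throughout this section, $G\le\Aut T_m$ is a closed, finitely generated regular branch group, and $K=\St_G(c)$ is as in \eqref{eq: finite type}. Being open in $G$, the group $K$ is finitely generated and non-trivial. Fix $k_0\in K$ and $c_0\ge1$ such that $k_0$ acts non-trivially on $X^{c_0}$. Considering the elements $k_0*v$ with $v\in X^{n-c_0}$, we see that
\begin{equation}
\label{eq: growth}
\log|G:\St_G(n)|\ge m^{n-c_0}\quad\text{for }n\ge c_0.
\end{equation}

The nice filtrations of \cite{FGU} are those for which rigid vertex stabilizers of the same level remain independent in the finite quotients. We show that, for any filtration, the failure of independence is confined to a central subgroup of negligible size.

\subsection{Normal subgroups and centralizers}
The first two lemmata are known; compare \cite{BondarenkoSamoilovych,Grigorchuk}. We include short proofs.

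\begin{lemma}
\label{lemma: derived}
The commutator subgroup $K'$ is open in $G$.
\end{lemma}
\begin{proof}
The group $K/K'$ is finitely generated and involves only primes up to $m$. So it suffices to show that, for every prime $p$, each continuous homomorphism $\chi\colon K\to\Z_p$ is trivial.

Let $e:=|G:K|$, let $k\in K$, and let $l$ be the order of $k$ on $X^n$. For $v\in X^n$, let $l_v$ be the length of the $k$-cycle through $v$, and put $h_v:=k^{l_v}|_v\in G$. Then $h_v^e\in K$ and
\[
k^{le}=\prod_{v\in X^n}(h_v^e*v)^{l/l_v}.
\]
Conjugation by $k$ permutes these factors in the same way as $k$ permutes $X^n$. So $\chi$ takes the same value on all factors belonging to one cycle. Applying $\chi$ and dividing by $l$, we get
\[
e\chi(k)=\sum_v\chi(h_v^e*v)\in\chi(\St_G(c+n)),
\]
where $v$ runs through representatives of the cycles. Letting $n\to\infty$ gives $\chi(k)=0$.
\end{proof}

\begin{lemma}
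\label{lemma: sandwich}
There is $c_1\in\N$ such that every $N\trianglelefteq G$ with $N\not\le\St_G(n+1)$ contains $\St_G(n+c_1)$.
\end{lemma}
\begin{proof}
Let $g\in N$ move $v\in X^{n+1}$. For $a,b\in K*v$ we have $[a,b]=[[g,a],b]\in N$. So $K'*v\le N$, and hence $K'*X^{n+1}\le N$ by \eqref{eq: conjugation} and transitivity. By Lemma \ref{lemma: derived}, $K'$ contains $\St_G(c')$ for some $c'$. Then $\St_G(n+1+c')\le K'*X^{n+1}$.
\end{proof}

The element in the next lemma is built by the method of \cite[Lemma 4.4]{FGU}, applied to all cycles at once.

\begin{lemma}
\label{lemma: centralizer}
For every $j\ge1$ there is $g\in K*X^j$ such that, as $N$ runs through any filtration of $G$,
\[
\log|C_{G/N}(gN)|=o(\log|G:N|).
\]
\end{lemma}
\begin{proof}
Let $r_n(g)$ be the number of cycles of $g$ on $X^n$. The ratio $r_n(g)/m^n$ does not increase with $n$. We first find $g\in K*X^j$ for which it tends to $0$.

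Given $g\in K*X^j$ and $n\ge j$, choose a vertex $v$ in each cycle of $g$ on $X^n$, and let $l_v$ be the length of that cycle. Pick $a_v\in\{1,k_0\}$ such that $a_v\cdot g^{l_v}|_v$ acts non-trivially on $X^{c_0}$. The element $\tilde g:=\big(\prod_va_v*v\big)g$ lies in $K*X^j$ and agrees with $g$ on $X^n$. Since $\tilde g^{l_v}|_v=a_v\cdot g^{l_v}|_v$, we have
\[
r_{n+c_0}(\tilde g)\le(m^{c_0}-1)\,r_n(\tilde g).
\]
Start from the identity and repeat this step for $n=j,j+c_0,j+2c_0,\dots$. The resulting sequence converges to some $g\in K*X^j$ with $r_n(g)=o(m^n)$.

An automorphism $h$ of the first $n$ levels which commutes with $g$ is determined by the permutations of $X$ it induces at one vertex in each $g$-cycle on the levels $0,\dots,n-1$. This follows by induction on the level from $g|_v\,h|_{v^g}=h|_v\,g|_{v^h}$. So the centralizer of $g$ in $G/\St_G(n)$ has logarithmic order at most
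\[
\log(m!)\sum_{i<n}r_i(g)=o(m^n).
\]

Now let $N$ be a term of a filtration, and let $n$ be maximal such that $N\le\St_G(n)$. By compactness, $n\to\infty$ along the filtration. By Lemma \ref{lemma: sandwich}, $G/N$ is a quotient of $G/\St_G(n+c_1)$. The order of the centralizer of an element of a finite group does not increase on passing to a quotient, so $\log|C_{G/N}(gN)|=o(m^n)$. The result follows from \eqref{eq: growth}.
\end{proof}

\subsection{Subgroups of prescribed dimension}
For an antichain $Y$, put $\mu(Y):=\sum_{y\in Y}m^{-|y|}$, where $|y|$ is the level of $y$.

\begin{proposition}
\label{proposition: antichain}
Let $Y$ be a finite antichain. Then every open subgroup of $K*Y$ has strong Hausdorff dimension $\mu(Y)$ with respect to every filtration of $G$.
\end{proposition}
\begin{proof}
Passing to an open subgroup changes $\log|HN:N|$ by a bounded amount. So it suffices to treat $K*Y$ itself, and by \eqref{eq: finite type} we may assume that $Y\subseteq X^j$ for some $j\ge1$.

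Put $P:=K*X^j$, and use bars for images in $G/N$. The subgroups $\overline{K*v}$ with $v\in X^j$ commute with each other. They are conjugate in $\overline G$, so they have a common logarithmic order $\omega$. Consider the multiplication map
\[
\prod_{v\in Y}\overline{K*v}\longrightarrow\overline{K*Y}.
\]
Each coordinate of an element of its kernel is central in $\overline P$. By Lemma \ref{lemma: centralizer}, the centre of $\overline P$ has logarithmic order $o(\log|\overline G|)$. Hence
\[
\log|\overline{K*Y}|=\#Y\cdot\omega+o(\log|\overline G|).
\]
Since $P$ is open, the case $Y=X^j$ gives $\omega=(m^{-j}+o(1))\log|\overline G|$, and the result follows.
\end{proof}

We also need a version of \cite[Lemma 4.5]{FGU} for profinite groups, for which we give a shorter construction.

\begin{lemma}
\label{lemma: generators}
There is $b\in\N$ with the following property. For every antichain $Y$ there is a $b$-generated subgroup $H\le K*Y$ which contains an open subgroup of $K*y$ for each $y\in Y$.
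\end{lemma}
\begin{proof}
Let $K=\langle k_1,\dots,k_r\rangle$, let $S$ be a transversal for $K$ in $G$, and write $Y=\{y_1,y_2,\dots\}$. Choose pairwise non-comparable vertices $z_i\in X^i$, for example $z_i=2\cdots21$. Define a continuous homomorphism $\Delta\colon K\to K*Y$, and elements $b_{j,s}\in K*Y$ for $1\le j\le r$ and $s\in S$, by
\[
\Delta(k):=\prod_ik*y_i\quad\text{and}\quad b_{j,s}:=\prod_ik_j*(y_iz_i^s).
\]
Let $H$ be generated by $\Delta(K)$ and the $b_{j,s}$. It has at most $b:=r(1+\#S)$ generators.

For fixed $s$, the vertices $z_i^s$ are pairwise non-comparable. So, for $k\in K$,
\[
[b_{j,s},\Delta(k*z_i^s)]=[k_j,k]*(y_iz_i^s).
\]
The commutators $[k_j,k]$ generate $K'$, and thus $K'*(y_iz_i^s)\le H$. Conjugating by $\Delta(K)$ and using \eqref{eq: conjugation}, we get $K'*(y_iz_i^{sk})\le H$ for all $s\in S$ and $k\in K$. These vertices $z_i^{sk}$ exhaust $X^i$. Hence $H$ contains $(K'*X^i)*y_i$, which is open in $K*y_i$ by Lemma \ref{lemma: derived} and \eqref{eq: finite type}.
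\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: branch}]
Write $\alpha=\sum_{i\ge1}d_im^{-i}$ with $0\le d_i\le m-1$. Let $u_i\in X^i$ be the word consisting of $i$ letters equal to $m$. Let $Y$ be the antichain formed by the words $u_{i-1}d$, where $i\ge1$ and $1\le d\le d_i$, and let $Y_n$ be its set of vertices of level at most $n$. Take $H$ as in Lemma \ref{lemma: generators}.

For every $n$, the group $H$ contains an open subgroup of $K*Y_n$ and is contained in $K*(Y_n\cup\{u_n\})$. By Proposition \ref{proposition: antichain}, along any filtration both the lower and the upper limit of $\log|HN:N|/\log|G:N|$ lie between $\mu(Y_n)$ and $\mu(Y_n)+m^{-n}$. Since $\mu(Y_n)\to\alpha$, the subgroup $H$ has strong Hausdorff dimension $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abercrombie} A.\,G. Abercrombie, Subgroups and subrings of profinite rings, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 209--222.

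\bibitem{AbertVirag} M. Abért and B. Virág, Dimension and randomness in groups acting on rooted trees, \textit{J. Amer. Math. Soc.} \textbf{18} (2005), 157--192.

\bibitem{BarneaShalev} Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras, \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 5073--5091.

\bibitem{BondarenkoSamoilovych} I.\,V. Bondarenko and I.\,O. Samoilovych, On finite generation of self-similar groups of finite type, \textit{Internat. J. Algebra Comput.} \textbf{23} (2013), 69--79.

\bibitem{FGU} J. Fariña-Asategui, O. Garaialde Ocaña and J. Uria-Albizuri, On finitely generated Hausdorff spectra of groups acting on rooted trees, arXiv:2504.11948.

\bibitem{FM} J. Fariña-Asategui and J. Merladet Urigüen, Virtual retracts in groups acting on rooted trees, arXiv:2601.16869.

\bibitem{GGK} O. Garaialde Ocaña, A. Garrido and B. Klopsch, Pro-$p$ groups of positive rank gradient and Hausdorff dimension, \textit{J. London Math. Soc.} \textbf{101} (2020), 1008--1040.

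\bibitem{Grigorchuk} R.\,I. Grigorchuk, Just infinite branch groups, in \textit{New horizons in pro-$p$ groups}, Progr. Math. 184, Birkhäuser, 2000, 121--179.

\bibitem{HK} I. de las Heras and B. Klopsch, A pro-$p$ group with full normal Hausdorff spectra, \textit{Math. Nachr.} \textbf{295} (2022), 89--102.

\bibitem{HT} I. de las Heras and A. Thillaisundaram, The finitely generated Hausdorff spectra of a family of pro-$p$ groups, \textit{J. Algebra} \textbf{606} (2022), 266--297.

\bibitem{Kechris} A.\,S. Kechris, \textit{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KT} B. Klopsch and A. Thillaisundaram, A pro-$p$ group with infinite normal Hausdorff spectra, \textit{Pacific J. Math.} \textbf{303} (2019), 569--603.

\bibitem{KTZ} B. Klopsch, A. Thillaisundaram and A. Zugadi-Reizabal, Hausdorff dimensions in $p$-adic analytic groups, \textit{Israel J. Math.} \textbf{231} (2019), 1--23.

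\bibitem{Neumann} B.\,H. Neumann, Some remarks on infinite groups, \textit{J. London Math. Soc.} \textbf{12} (1937), 120--127.

\bibitem{Shalev} A. Shalev, Lie methods in the theory of pro-$p$ groups, in \textit{New horizons in pro-$p$ groups}, Progr. Math. 184, Birkhäuser, 2000, 1--54.

\end{thebibliography}

\end{document}
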